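# Plus and minus Coleman maps over Lubin–Tate towers from one rational function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei constructed plus and minus Coleman maps for modular forms with $a_p=0$ over height-one Lubin–Tate towers, and described their kernels. We give a short direct proof. It uses neither Perrin-Riou's exponential map nor $(\varphi,\Gamma)$-modules, Wach modules or an explicit reciprocity law. We evaluate the generating function of a universal character in $B_{\rm cris}$ and apply the fundamental exact sequence. The poles of this function give the interpolation formula, and its denominator gives boundedness. Lei's restrictions on the weight and the tower in the description of the kernels disappear.

## 1. Known results and what is new

Let $p$ be an odd prime and $f$ a newform of weight $k\ge2$ and level prime to $p$, with $a_p=0$. Pollack [Po] factored the $p$-adic $L$-functions of $f$ using two half-logarithms $\log^\pm$. For elliptic curves, Kobayashi [Ko] constructed the corresponding Coleman maps over the cyclotomic tower by Honda theory. Iovita–Pollack [IP] and Kim [Ki] extended this to absolute and relative Lubin–Tate towers of height one.

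Lei treated all weights, over the cyclotomic tower [L1] and then over Lubin–Tate towers [L2]. The main result of [L2] has two parts.

* Two Perrin-Riou maps factor as $\mathcal L_{\xi^\pm}=\log^\pm\cdot\mathrm{Col}^\pm$, with $\mathrm{Col}^\pm$ bounded.
* The kernels of $\mathrm{Col}^\pm$ are given by Kobayashi's trace conditions. This is proved over $\mathbb Q_p$, for $p\ge k-1$, a uniformiser in $p(1+p\mathbb Z_p)$ and a "good" lift of Frobenius. The nebentypus is taken to be $1$ at $p$.

I know two routes to such maps for $k>2$.

1. Lei's starts from Zhang's Lubin–Tate version [Z] of the exponential of Perrin-Riou [PR] and Colmez [C], with its growth estimate. It also uses the exact growth of $\log^\pm$ and a theorem of [IP] on the Galois module spanned by torsion points.
2. The other uses Wach modules and the explicit reciprocity law [LLZ], extended in the unramified direction [LZ, BL]. See also the recent [CLW, §3].

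Both begin with a big exponential or regulator map, whose construction contains the main difficulty.

**What is new** is a construction that needs no such map. It occupies §§3–5 and uses only the basic facts listed in §2. It treats absolute and relative towers together. The kernels (§6) are obtained for every weight, every tower and every unramified base field. Zhang's map appears only in §7, to check that our maps are the ones Lei defined.

The paper [L2] also has supplementary formulas for the images of the maps. We do not reprove these. In §8 we show that, read as equalities up to a constant, they fail in higher weight.

**Credit.** Bounding a cocycle by solving $(1-\varphi)y=x$ goes back to [PR]. Our rational function is the classical one behind Kummer's congruences, and its polar parts play the role of Colmez's Fourier transform [C]. The periods $\nu$ below are those of Yager, as used in [LZ]. Dividing at finite level is Kobayashi's idea [Ko].

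## 2. Notation and statement

### The representation

Let $V_f$ be Deligne's representation, with coefficients in a finite extension $F$ of $\mathbb Q_p$ with integers $\mathcal O$. Put $V=V_f(1)$ and $m=k-1$, and fix a stable lattice $T\subset V$. The space $D=D_{\rm cris}(V_f|_{G_{\mathbb Q_p}})$ satisfies
$$\mathrm{Fil}^0D=D,\qquad \mathrm{Fil}^1D=\mathrm{Fil}^mD=F\omega,\qquad \varphi^2=-\varepsilon p^m,$$
where $\varepsilon$ is the value of the nebentypus at $p$. By weak admissibility,
$$\xi^-=\omega,\qquad \xi^+=p^{-1}\varphi\omega$$
is a basis of $D$.

### The tower

Let $K/\mathbb Q_p$ be finite and unramified. Let $\kappa=\chi\psi:G_K\to\mathbb Z_p^\times$, with $\chi$ cyclotomic and $\psi$ unramified. The character of every height-one Lubin–Tate group, absolute or relative, has this form.

Let $K_n$ be cut out by $\kappa$ modulo $p^n$. Identify $G=\mathrm{Gal}(K_\infty/K)$ with $\mathbb Z_p^\times$ by $\kappa$, and write $[a]$ for the group element $a$. Let $\gamma=[u]$, with $u$ a generator of $1+p\mathbb Z_p$. Then $\Lambda=\mathcal O[[G]]$ is a product of $p-1$ copies of $\mathcal O[[\gamma-1]]$.

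A character of $G$ is **critical** if it is $\rho(a)=a^j\theta(a)$, with $0\le j<m$ and $\theta$ of finite order. Its **level** is the integer $\ell\ge0$ such that $\theta$ has conductor $p^\ell$. It has **sign $+$** if $\ell>0$ is even, and **sign $-$** if $\ell$ is odd. Weierstrass preparation gives:

> **(W)** An element of $\Lambda[1/p]$ that vanishes at all finite-order characters of one sign is zero.

Let $\Phi_i$ be the $p^i$-th cyclotomic polynomial. Put
$$Q_N^+=\prod_{j=0}^{m-1}\prod_{i=1}^N\Phi_{2i}(u^{-j}\gamma),\qquad Q_N^-=\prod_{j=0}^{m-1}\prod_{i=1}^N\Phi_{2i-1}(u^{-j}\gamma),\qquad \log^\pm=\lim_N p^{-mN}Q_N^\pm .$$
Up to a unit, $Q_N^\pm$ is a distinguished polynomial in $\gamma-1$. Its zeros are simple, and they are the critical characters of sign $\mp$ with $2\le\ell\le2N+1$. The zeros of $\log^\pm$ are the critical characters of sign $\mp$ with $\ell\ge2$.

Let $W=W(\overline{\mathbb F}_p)$. Define the module of **periods**
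$$\mathcal N=\{\nu\in W[[G]]:\ \sigma\nu=[\psi(\sigma)]^{-1}\nu\ \text{ for all }\sigma\in G_K\},$$
where $\sigma$ acts on coefficients.

This module contains a unit $\nu_0$ of $W[[G]]$. Indeed, it suffices to solve the equation for Frobenius in each factor $W[[\gamma-1]]$, modulo successive powers of the maximal ideal. This means solving first $x^{q-1}=a\neq0$ and then equations $x^q-x=a$ in $\overline{\mathbb F}_p$, where $q$ is the size of the residue field of $K$. Dividing by $\nu_0$ shows that $\mathcal N=\mathcal O_K[[G]]\nu_0$.

### Standard facts

Write $A=A_{\rm cris}$, $B^+=A[1/p]$ and $B=B^+[1/t]$. Fix compatible primitive $p^n$-th roots of unity $\zeta_n$. Let $Z_n\in A$ be the Teichmüller lift of $(\zeta_n,\zeta_{n+1},\dots)$, so that $t=\log Z_0$.

**(F1)** [F] The ring $A\subset B_{\rm dR}^+$ is a $p$-adically complete and separated $W$-algebra, on which $G_K$ acts continuously. We have
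$$\varphi Z_n=Z_n^p,\qquad Z_{n+1}^p=Z_n,\qquad \sigma Z_n=Z_n^{\chi(\sigma)},\qquad Z_n=\zeta_ne^{t/p^n}\ \text{ in }B_{\rm dR}^+.$$
The element $Z_0-1$ has divided powers in $A$, and $t/(Z_0-1)$ is a unit of $B^+$. In particular, elements of $\mathbb Z_p[[Z-1]]$ can be evaluated continuously at $Z_n$ in $A$, and analytic functions on $|Z-1|<1$ can be evaluated at $Z_0$ in $B^+$.

**(F2)** [F, 5.3.7] For each $r\ge0$ there is an exact sequence of Banach spaces
$$0\to\mathbb Q_p\to t^{-r}B^+\cap B_{\rm dR}^+\xrightarrow{\,1-\varphi\,}t^{-r}B^+\to0 .$$

**(F3)** [BK, 3.8.4] Let $X$ be a de Rham representation of $G_K$. For $v\in D_{\rm dR}(X)$, the class $\exp(v)$ is represented by $\sigma\mapsto(\sigma-1)y$, where $y\in B^{\varphi=1}\otimes X$ and $y\equiv v$ modulo $B_{\rm dR}^+\otimes X$. If $D_{\rm cris}(X)=0$, the image of $\exp$ is $H^1_f(K,X)$.

Suppose $X$ is crystalline and $v\in D_{\rm cris}(X)$. Let $\exp_f(v)$ be the class of $\sigma\mapsto(1-\sigma)y$, where $y\in(B\cap B_{\rm dR}^+)\otimes X$ and $(1-\varphi)y=v$. Then $\exp=\exp_f\circ(1-\varphi)$, and the image of $\exp_f$ is $H^1_f(K,X)$.

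**(F4)** Put $\mathbb H=\varprojlim H^1(K_n,T^*(1))$. Let $R$ be a finite free $\mathcal O$-algebra and $\rho:G\to R^\times$ a continuous character. Write $T(\rho)$ for $T\otimes_{\mathcal O}R$ twisted by $\rho$, and similarly $V(\rho)$. By Shapiro's lemma, $z\in\mathbb H$ specialises to a class $z_\rho\in H^1(K,T^*(1)(\rho^{-1}))$, and $(\lambda z)_\rho=\rho(\lambda)z_\rho$ for $\lambda\in\Lambda$. Cup product gives a map
$$\langle\ \cdot\ ,z_\rho\rangle:H^1(K,T(\rho))\to R.$$
These constructions commute with homomorphisms $R\to R'$.

### The theorem

Let $\nu\in\mathcal N$, and let $\rho(a)=a^j\theta(a)$ be critical of level $\ell$. Identify the vector spaces underlying $V$ and $V_f$. Put
$$v=(-1)^jj!\,\rho(\nu)\,t^{-j-1}\xi^\pm\in B\otimes V(\rho),\qquad \tau(\theta)=\sum_{a\in(\mathbb Z/p^\ell)^\times}\zeta_\ell^a\otimes\theta(a).\tag{1}$$
An element $\sigma\in G_K$ multiplies $v$ by $\theta(\chi(\sigma))$ and $\tau(\theta)$ by its inverse. So we can define a class in $H^1(K,V(\rho))$ by
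$$c_\nu^\pm(\rho)=\begin{cases}\exp\big(p^{-\ell}\tau(\theta)\varphi^{-\ell}v\big)&\text{if }\ell\ge1,\\ \exp_f\big((1-p^{-1}\varphi^{-1})v\big)&\text{if }\ell=0.\end{cases}$$

Let $H^1_f(K_n,V)^\pm$ consist of the $x\in H^1_f(K_n,V)$ such that
$$\mathrm{cor}_{K_n/K_{i+1}}x\in H^1_f(K_i,V)\quad\text{for all }0\le i<n\text{ with }(-1)^i=\pm1 .$$
Let $H^1_\pm(K_n,T^*(1))$ be its annihilator under the Tate pairing. This is also the annihilator of its preimage in $H^1(K_n,T)$.

**Theorem.**

**(a)** *For each $\nu\in\mathcal N$ there is a unique map $\mathrm{Col}_\nu^\pm:\mathbb H\to\Lambda[1/p]$ such that*
$$\rho(\log^\pm)\,\rho\big(\mathrm{Col}_\nu^\pm(z)\big)=\langle c_\nu^\pm(\rho),z_\rho\rangle\quad\text{for all critical }\rho.\tag{2}$$
*It is $\Lambda$-linear in $z$ and $\mathbb Z_p[[G]]$-linear in $\nu$.*

**(b)** *We have*
$$\bigcap_{\nu\in\mathcal N}\ker\mathrm{Col}_\nu^\pm=\{z:\ z_\theta\perp H^1_f(K,V(\theta))\text{ for all finite-order }\theta\text{ of sign }\pm\}.$$
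*This equals $\varprojlim H^1_\pm(K_n,T^*(1))$, provided, for the minus sign, that $1+\varepsilon p^{k-2}\mathrm{Fr}^2$ is invertible on $K\otimes_{\mathbb Q_p}F$. Here $\mathrm{Fr}$ is the absolute Frobenius of $K$. If $K=\mathbb Q_p$, the intersection is $\ker\mathrm{Col}^\pm_\nu$ for any unit period $\nu$.*

**(c)** *The Coleman maps of [L2], absolute or relative, are the maps $\mathrm{Col}_\nu^\pm$ for particular periods $\nu$. That is, $\mathcal L_{\xi^\pm}=\log^\pm\mathrm{Col}_\nu^\pm$. For a good lift of Frobenius, $\nu$ is a unit.*

The proviso in (b) is automatic if $k>2$. It also holds if $K=\mathbb Q_p$ and $\varepsilon\ne-1$. Thus the theorem contains both parts of Lei's result.

## 3. A rational function

For $n\ge1$ put
$$R_n=\Lambda\Big/\prod_{j=0}^{m-1}\big((u^{-j}\gamma)^{p^{n-1}}-1\big).$$
This is a finite free $\mathcal O$-algebra. It is reduced, since the polynomial has simple roots. Its homomorphisms to $\overline F$ are the critical characters of level at most $n$, so these characters separate its elements.

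Let $\rho_n:G\to R_n^\times$ be the tautological character. Extend all characters, including the trivial one, by zero to $p\mathbb Z_p$. Define
$$S(Z)=-\sum_{a\ge1}\rho_n(a)Z^a\in R_n[[Z]],$$
and write $S_\rho$ for its image under a critical character $\rho(a)=a^j\theta(a)$ of level at most $n$. For $\zeta^{p^n}=1$ put
$$\hat\theta(\zeta)=p^{-n}\sum_{a\bmod p^n}\zeta^a\otimes\theta(a).$$

**Lemma 1.**

1. *$(Z^{p^n}-1)^mS(Z)$ lies in $R_n[Z]$. We therefore regard $S$ as a rational function.*
2. *If $\zeta^{p^n}=1$, then $S_\rho(\zeta e^s)=(-1)^jj!\,\hat\theta(\zeta)\,s^{-j-1}+(\text{a power series in }s)$.*
3. *For $b\in\mathbb Z_p^\times$, the function $H_b(Z)=b\rho_n(b)S(Z^b)-S(Z)$ lies in $R_n[[Z-1]]$ and depends continuously on $b$.*

*Proof.* (1) For $a>mp^n$, the coefficient of $Z^a$ is, up to sign, an $m$-th difference of $\rho_n$ with step $p^n$. Each critical $\rho$ of level at most $n$ is a polynomial of degree less than $m$ on every class modulo $p^n$. So each such $\rho$ kills this coefficient, which is therefore zero.

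(2) We have $S_\theta=(Z^{p^n}-1)^{-1}\sum_{a=1}^{p^n}\theta(a)Z^a$. Its polar part at $Z=\zeta e^s$ is $\hat\theta(\zeta)/s$. To obtain $S_\rho$, apply $(Z\,d/dZ)^j=(d/ds)^j$.

(3) The quotient $(Z^{bp^n}-1)/(Z^{p^n}-1)$ is a unit of $\mathbb Z_p[[Z-1]]$. Hence $(Z^{p^n}-1)^mH_b$ lies in $R_n[[Z-1]]$ by (1). It is continuous in $b$ for the $(p,Z-1)$-adic topology.

Divide it by the distinguished polynomial $(Z^{p^n}-1)^m$. By (2) and the identity $\hat\theta(\zeta^b)=\theta(b)^{-1}\hat\theta(\zeta)$, the two terms of $\rho(H_b)$ have the same polar parts. So every critical $\rho$ of level at most $n$ kills the remainder, and the remainder is zero. The quotient $H_b$ is continuous in $b$ because Weierstrass division is continuous. ∎

## 4. The cohomology classes

For $\rho:G\to R^\times$ as in (F4), consider the $G_K$-modules
$$M^+=B^+\otimes_{\mathbb Q_p}D\otimes_{\mathcal O}R\ \subset\ M^0=(B\cap B_{\rm dR}^+)\otimes V(\rho)\ \subset\ M=B\otimes V(\rho).$$
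The first inclusion holds because $\mathrm{Fil}^0D=D$. Since $\varphi^2=-\varepsilon p^m$ on $D$, the operator $1-\varphi$ has the continuous inverse $\sum_{i\ge0}\varphi^i$ on the Banach space $M^+$.

Call $x\in M$ **almost invariant** if $\sigma\mapsto(\sigma-1)x$ is a continuous map $G_K\to M^+$. Such elements form a $\varphi$-stable module containing $M^+$ and $M^{G_K}$. Given one, use (F2) to choose $y\in M^0$ with $(1-\varphi)y=x$. Then
$$\sigma\longmapsto(1-\varphi)^{-1}(\sigma-1)x-(\sigma-1)y\tag{3}$$
is a continuous cocycle with values in $(M^0)^{\varphi=1}=V(\rho)$.

Its class $\delta(x)$ does not depend on $y$. The map $\delta$ is linear and commutes with change of $R$. If $V(\rho)$ is crystalline, then $\delta=\exp_f$ on $M^{G_K}$.

Suppose $w$ is almost invariant and is congruent to $w'\in D_{\rm dR}(V(\rho))$ modulo $B_{\rm dR}^+\otimes V(\rho)$. Then
$$\delta\big((1-\varphi)w\big)=\exp(w').\tag{4}$$
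Indeed, for $x=(1-\varphi)w$ the cocycle (3) is $(\sigma-1)(w-y)$, and $w-y$ is fixed by $\varphi$ and congruent to $w'$. Taking $w\in M^+$ shows that $\delta(M^+)=0$.

Now fix $\nu$ and a sign, and write $\xi=\xi^\pm$. The central object is
$$x_n=S(Z_n)\cdot\varphi^{-n}\big(\rho_n(\nu)\,\xi\big)\in B\otimes V(\rho_n).$$
It makes sense because $Z_n^{p^n}-1=Z_0-1$ is invertible in $B$.

Let $\sigma\in G_K$ and $b=\chi(\sigma)$. In the action of $\sigma$ on $x_n$, the twist contributes $b\rho_n(b\psi(\sigma))$ and the period contributes $\rho_n(\psi(\sigma))^{-1}$. Therefore
$$(\sigma-1)x_n=H_b(Z_n)\cdot\varphi^{-n}\big(\rho_n(\nu)\,\xi\big).\tag{5}$$
By Lemma 1(3), $x_n$ is almost invariant.

**Lemma 2 (values).** *A critical character $\rho$ of level $\ell\le n$ sends $\delta(x_n)$ to $c_\nu^\pm(\rho)$.*

*Proof.* For $0\le i\le n$ put
$$w_i=\varphi^{n-i}\rho(x_n)=S_\rho(Z_i)\,\varphi^{-i}(\rho(\nu)\xi).$$
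These elements are almost invariant. Let $v$ be as in (1). Lemma 1(2) with $s=t/p^i$ gives $w_i\equiv\hat\theta(\zeta_i)\varphi^{-i}v$ modulo $B_{\rm dR}^+\otimes V(\rho)$. So by (4),
$$\delta(w_i)-\delta(w_{i-1})=\exp\big(\hat\theta(\zeta_i)\varphi^{-i}v\big)\qquad(1\le i\le n).$$

For $i=0$ the congruence holds even modulo $M^+$. Indeed, by Lemma 1(2), the function
$$\Big(\frac{\log Z}{Z-1}\Big)^{j+1}\Big(S_\rho(Z)-\frac{(-1)^jj!\,\hat\theta(1)}{(\log Z)^{j+1}}\Big)$$
is analytic on $|Z-1|<1$. Evaluate it at $Z_0$ and use that $t/(Z_0-1)$ is a unit of $B^+$.

Summing over $i$, we get
$$\delta(w_n)=\delta\big(\hat\theta(1)v\big)+\sum_{i=1}^n\exp\big(\hat\theta(\zeta_i)\varphi^{-i}v\big).$$
If $\ell\ge1$, the only nonzero coefficient is $\hat\theta(\zeta_\ell)=p^{-\ell}\tau(\theta)$, which gives the claim. If $\ell=0$, the nonzero coefficients are $\hat\theta(1)=1-p^{-1}$ and $\hat\theta(\zeta_1)=-p^{-1}$. The sum is then
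$$\exp_f\big((1-p^{-1})v-p^{-1}(1-\varphi)\varphi^{-1}v\big)=\exp_f\big((1-p^{-1}\varphi^{-1})v\big).\qquad∎$$

**Lemma 3 (denominators).** *There is an integer $C$ such that, for all $N\ge0$ and $n=2N+1$, the class $p^{mN+C}\delta(x_n)$ comes from $H^1(K,T(\rho_n))$.*

*Proof.* The lattice $D^\circ=\mathcal O\varphi^{-1}\xi+\mathcal O\xi$ is stable under $\varphi$, and it contains $p^{mN}\varphi^{-n}\xi$. Put $x=p^{mN}x_n$. Lemma 1 and (5) give
$$x\in(Z_0-1)^{-m}A\otimes D^\circ\otimes R_n,\qquad(1-\varphi)^{-1}(\sigma-1)x\in A\otimes D^\circ\otimes R_n .$$

Choose $r$ and $C_1$ so that $\mathcal A=p^{-C_1}t^{-r}A\otimes_{\mathbb Z_p}T$ contains $(Z_0-1)^{-m}D^\circ$. Apply the open mapping theorem to (F2). It gives $C_2$ such that every element of $\mathcal A$ is $(1-\varphi)y$ for some $y\in p^{-C_2}\mathcal A\cap(B_{\rm dR}^+\otimes V)$. We may take $C_2\ge0$.

Apply this to each coordinate of $x$ in an $\mathcal O$-basis of $R_n$. Since $\mathcal A\otimes R_n$ is $G_K$-stable, the resulting cocycle (3) takes values in $(p^{-C_2}\mathcal A\cap V)\otimes R_n$.

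Finally, $p^{-C_2}\mathcal A\cap V$ is a ball for a norm on the finite-dimensional space $V$. It therefore lies in some $p^{-C}T$. None of these constants depends on $n$. ∎

## 5. Proof of (a)

Uniqueness follows from (W), because $\log^\pm$ does not vanish at characters of sign $\pm$. Linearity follows from uniqueness. It remains to prove existence.

If $\rho$ is critical of sign $\mp$, then $\varphi^{-\ell}\xi^\pm\in F\omega$. Since $j<m$, we have $t^{-j-1}\omega\in B_{\rm dR}^+\otimes V$. Hence
$$c_\nu^\pm(\rho)=0\quad\text{for critical }\rho\text{ of sign }\mp.\tag{6}$$

Fix $z\in\mathbb H$ and let $n=2N+1$. By Lemma 3, the element $\langle\delta(x_n),z_{\rho_n}\rangle$ of $R_n[1/p]$ lifts to some $L_N\in p^{-mN-C}\Lambda$. By Lemma 2,
$$\rho(L_N)=\langle c_\nu^\pm(\rho),z_\rho\rangle\quad\text{for critical }\rho\text{ of level at most }n.\tag{7}$$
By (6), $L_N$ vanishes at all zeros of $Q_N^\pm$. Weierstrass division gives
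$$L_N=p^{-mN}Q_N^\pm\cdot h_N,\qquad h_N\in p^{-C}\Lambda .$$

Since $\Lambda$ is compact, a subsequence of $(h_N)$ converges. Define $\mathrm{Col}_\nu^\pm(z)$ to be its limit. Passing to the limit in (7), for each fixed $\rho$, gives (2). ∎

## 6. Proof of (b)

Let $\theta$ be a finite-order character with values in a finite extension $E$ of $F$. We determine the $E$-span of the classes $c_\nu^\pm(\theta)$ as $\nu$ varies.

**Characters of sign $\pm$.** The element $\beta=\tau(\theta)\varphi^{-\ell}(\theta(\nu_0))t^{-1}$ is a unit of $B_{\rm dR}\otimes E$. So $\beta\omega,\ \beta\varphi\omega$ is a $G_K$-invariant basis of $B_{\rm dR}\otimes V(\theta)$, and
$$D_{\rm dR}(V(\theta))=(K\otimes E)\beta\omega\oplus(K\otimes E)\beta\varphi\omega .$$
The exponential kills the first summand. As $\nu$ varies, the vectors $\tau(\theta)\varphi^{-\ell}v$ span the second. Also $D_{\rm cris}(V(\theta))=0$, because $V$ is crystalline and $\theta$ is ramified. By (F3), the classes $c_\nu^\pm(\theta)$ span $H^1_f(K,V(\theta))$.

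Together with (2) and (W), this proves the first formula in (b).

**The trivial character.** Over $K$ we have $D_{\rm cris}(V)=D^+\oplus D^-$, where $D^\pm=(K\otimes F)t^{-1}\xi^\pm$. As $\nu$ varies, the vectors $v$ span $D^\pm$.

Frobenius interchanges $D^+$ and $D^-$. Since $\exp$ kills $D^-$, we have $\exp_f\circ\varphi=\exp_f$ on $D^-$. It follows that
$$\exp_f(D^+)=\exp_f(D^-)=H^1_f(K,V),$$
and that
$$c_\nu^+(1)=(1-p^{-1})\exp_f(v),\qquad c_\nu^-(1)=\exp_f\big((1-p^{-1}\varphi^{-2})v\big).$$
On $D^-\cong K\otimes F$ we have $p\varphi^2=-\varepsilon p^{k-2}\mathrm{Fr}^2$. So, under the proviso in (b), the classes $c_\nu^\pm(1)$ span $H^1_f(K,V)$. By (2), every $z$ in the common kernel is then orthogonal to $H^1_f$ at the trivial character too.

**The trace conditions.** For $E$ large enough, restriction gives the eigenspace decomposition
$$H^1_f(K_n,V)\otimes_FE=\bigoplus_{\theta\text{ of level }\le n}H^1_f(K,V(\theta)).$$
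On the summand $\theta$, pairing with the $n$-th component of $z$ is pairing with $z_\theta$.

The condition $\mathrm{cor}_{K_n/K_{i+1}}x\in H^1_f(K_i,V)$ says exactly that the components of $x$ of level $i+1$ vanish. Thus $H^1_f(K_n,V)^\pm\otimes E$ is the sum of the summands for which $\theta$ is trivial or has sign $\pm$. This identifies the common kernel with $\varprojlim H^1_\pm(K_n,T^*(1))$.

If $K=\mathbb Q_p$, any unit period generates $\mathcal N$ over $\mathbb Z_p[[G]]$. The last assertion of (b) then follows from linearity in $\nu$. ∎

## 7. Proof of (c): comparison with Lei's definition

Lei chooses an isomorphism $\eta=\Omega X+\cdots\in W[[X]]$ from $\widehat{\mathbb G}_m$ to the Lubin–Tate group. It satisfies $\sigma\eta(X)=\eta((1+X)^{\psi(\sigma)}-1)$. In the relative case he uses $[K:\mathbb Q_p]$ such isomorphisms, and what follows applies to each.

Take the measure on $\mathbb Z_p$ with Amice transform $\eta$, and let $\mu$ be its restriction to $\mathbb Z_p^\times$. Then $\sigma\mu=[\psi(\sigma)]\mu$. So the image $\nu$ of $\mu$ under $a\mapsto a^{-1}$ is a period, and $\rho(\nu)=\int\rho^{-1}\mu$.

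By definition, $\mathcal L_{\xi^\pm}(z)$ is the pairing of $z$ with Zhang's exponential of $\mu\otimes t^{-1}\xi^\pm$. That exponential has order $m/2$. Its defining formula [Z, Theorems 3.3 and 3.6] says that, for $\ell\ge1$, its image in $H^1(K_\ell,V(\kappa^j))$ is
$$j!\,\exp\Big(p^{-\ell}\int_{\mathbb Z_p}\zeta_\ell^x\ \varphi^{-\ell}\big((-tx)^{-j}\tilde\mu\big)\Big),$$
where $\tilde\mu$ is a certain extension of $\mu\otimes t^{-1}\xi^\pm$.

To evaluate at a critical $\rho$ of level $\ell$, apply $\sum_a\theta(a)[a]$. This replaces $\zeta_\ell^x$ by $\sum_a\theta(a)\zeta_\ell^{ax}$, which is $\tau(\theta)\theta(x)^{-1}$ on $\mathbb Z_p^\times$ and zero on $p\mathbb Z_p$. The result is $c_\nu^\pm(\rho)$.

Hence $\mathcal L_{\xi^\pm}(z)$ and $\log^\pm\mathrm{Col}_\nu^\pm(z)$ agree at all critical characters of positive level. Both are $O(\log^{m/2})$, the second by [Po, Lemma 4.5]. A series that is $o(\log^m)$ and vanishes at all but finitely many critical characters is zero (Amice–Vélu and Višik; see [MTT, §11]). So the two are equal.

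Finally, a good lift of Frobenius [IP, §4.1] is
$$g(X)=\pi X+\sum_{l=2}^p\binom plX^l,\qquad\pi\equiv p\pmod{p^2}.$$
Let $\mathcal E(s)=s+\sum_{i\ge2}e_is^i$ be the exponential of its formal group. The identity $\mathcal E(\pi s)=g(\mathcal E(s))$ gives, for $2\le i<p$,
$$\frac{\pi^i-\pi}{p}\,e_i=\sum_{l=2}^i\frac1p\binom pl\cdot\big(\text{coefficient of }s^i\text{ in }\mathcal E^l\big).$$
The factor on the left is $-1$ modulo $p$, and the right side involves only earlier coefficients. By induction, $e_i$ is integral and its reduction does not depend on $\pi$. Taking $\pi=p$ shows that $e_i\equiv1/i!\pmod p$.

Since $\eta(e^s-1)=\mathcal E(\Omega s)$, we get
$$\int_{\mathbb Z_p^\times}x^i\mu\equiv\Omega^i\not\equiv0\pmod p\qquad(1\le i\le p-1).$$
These are the images of $\mu$ in the $p-1$ residue fields of $W[[G]]$. So $\mu$ and $\nu$ are units. ∎

## 8. A remark on the images

Nothing above depends on this section. Relying on [L1], the paper [L2] describes the image of $\mathrm{Col}^+$ as an ideal containing $\gamma-1$, and argues that a constant multiple of $\mathrm{Col}^-$ is surjective. The image computation in [L1] was later corrected in [HL, Appendix A]. Formula (2) shows that both descriptions, read as equalities up to a constant, fail in higher weight.

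By (2) and (6), $\mathrm{Col}^+_\nu(z)$ vanishes at every critical character of level $1$. If $k\ge3$, its image therefore contains no nonzero constant multiple of $\gamma-1$.

For the minus map, take the cyclotomic tower over $\mathbb Q_p$, with $\nu=1$, $\varepsilon=1$ and $4\le k<p$. Let $T(-1)$ be the Fontaine–Laffaille lattice attached to $\mathcal O\omega+\mathcal O\varphi^{-1}\omega$. By [BK, Lemma 4.5], $H^1_f(\mathbb Q_p,T(j))$ is generated by $y_j=\exp_f(t^{-j-1}\varphi^{-1}\omega)$ for $0\le j<m$. The relation $\exp_f((1-\varphi)t^{-j-1}\omega)=0$ gives
$$c_1^-(\chi^j)=(-1)^{j+1}j!\,(p^j+p^{k-2-j})\,y_j .$$

The residual representation of $G_{\mathbb Q_p}$ is irreducible in this range, so $z\mapsto z_{\chi^j}$ is surjective. Also $\chi^j(\log^-)$ is a unit. By Tate duality, the values of $\mathrm{Col}^-_1$ fill $\mathcal O$ at the trivial character, but only $p\mathcal O$ at $\chi$. So no constant multiple of $\mathrm{Col}_1^-$ has image $\Lambda$.
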